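# The Laws of Regular Expressions over a Finite Alphabet Are Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equations between regular expressions that contain both variables and concrete characters of a fixed finite alphabet. Such an equation is a *law* if its two sides have the same language under every substitution. Our main result is that the laws of classical regular expressions are decidable. The textbook test, which treats variables as new characters, is incomplete here, and the problem is coNExpTime-hard. Decidability is obtained by turning a counterexample in a nonstandard model of arithmetic into a standard one. For regular expressions with lookahead, we give a finite, sound and complete Hilbert-style axiomatization of the laws. Once intersection is added, the laws become undecidable, with or without lookahead.

## 1 Introduction

Regexes are optimized by rewrite rules such as $(x+y)^* = (x^*y)^*x^*$, whose variables stand for arbitrary subexpressions. For classical regular expressions (RE) built from variables alone, it is well known how to check a rule: regard the variables as new characters and test language equivalence [10, §3.4]. Kleene algebra proves exactly the rules that pass this test [11]. For regular expressions with lookahead (REwLA), the test is unsound. Nakamura [14] therefore axiomatized two theories separately, one in which every symbol is a variable and one in which every symbol is a character.

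Rules for actual regexes use both kinds of symbols, since they mention literals, character classes and the wildcard. The alphabet $\Sigma$ is finite, so no new characters are available. This produces further laws, even for RE. Over $\Sigma=\{a,b\}$, we have

$$x\le\Sigma^*,\qquad xa\le ax+\Sigma^*b\Sigma^*,\qquad xy\le xxa^*+yya^*+\Sigma^*b\Sigma^*,$$

and all three fail the test above. The second holds because powers of $a$ commute, and the third because $m+n\ge 2\min(m,n)$. Thus the laws depend on combinatorics on words and on arithmetic. They also depend on the dialect: the second one breaks on the string $a$ when the lookahead `(?=a)` is substituted for $x$. We ask whether such laws can be decided or axiomatized.

### Contributions

We determine decidability for all four combinations of lookahead and intersection, over every finite alphabet with at least two characters.

| | without intersection | with intersection |
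|---|---|---|
| without lookahead | **decidable** (Thm. 3.1) | $\Pi^0_1$-complete (Thm. 7.1) |
| with lookahead | decidable, finitely axiomatized (Thm. 6.1) | $\Pi^0_1$-complete (Thm. 7.2) |

The main result is the upper left entry. It says that the algebra of regular languages over $\Sigma$, with its elements as constants, has a decidable equational theory. It also implies that finite systems of language disequations with union, concatenation and star are decidable (Cor. 3.4).

To our knowledge, earlier decidability results either omit the constants or restrict the equations. Without constants, the theory of languages stays decidable with intersection [3] or with complemented variables, and is undecidable with full complement [13]. With constants, disequations are decidable for one-sided concatenation [1], and undecidable for unrestricted concatenation together with equations and Boolean operations [15].

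The closest technique is that of Havlena, Hečko, Holík and Lengál [9], who decide negated string containment, building on [4]. As they do, we separate flat strings from the others and replace the latter by strings that match only in their intended place. Their variables denote single strings and do not occur under a star. Here a starred variable on the left may take unboundedly many values, and one on the right imposes conditions that are not Presburger definable. Handling these two phenomena is the main work of §4 and §5.

The lower left entry is obtained by adding one axiom to Nakamura's system for strings, and the proof reduces to his completeness theorem. The right column shows that, with intersection, no recursively enumerable axiomatization exists.

### Organization

§2 fixes the definitions. §3 states the main theorem and derives it from a transfer theorem, which is proved in §4 and §5. Lookahead is treated in §6, and intersection in §7. §8 gives the lower bound, and §9 lists open questions.

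## 2 Preliminaries

Fix a non-empty finite set $\Sigma$ of *characters* and a disjoint set $\mathbb X$ of *variables*. The terms of RE are given by

$$t,s ::= a \mid x \mid 0\mid 1\mid t+s\mid ts\mid t^* \qquad (a\in\Sigma,\ x\in\mathbb X).$$

REwLA adds the negative lookahead $t^{\mathtt a}$. The classes $\mathrm{RE}^\cap$ and $\mathrm{REwLA}^\cap$ further add $t\cap s$. We put $t^+=tt^*$ and $t^{\mathtt d}=(t^{\mathtt a})^{\mathtt a}$, write $\Sigma$ also for the sum of all characters, and write $t\le s$ for $t+s=s$. A term is *closed* if it has no variables.

### 2.1 Relational Semantics, Languages, and Laws

A *mixed structure* on a string $w=w_1\cdots w_n$ has the *positions* $0,\dots,n$ as its universe. A character $a$ denotes $\{(i-1,i)\mid w_i=a\}$. A variable denotes an arbitrary set of pairs $(i,j)$ with $i\le j$. The regular operators and $\cap$ have their usual relational meaning, and $t^{\mathtt a}$ denotes the set of all $(i,i)$ such that $i$ has no $t$-successor. For closed $t$, the language $\mathcal L(t)$ consists of those $w$ on which $t$ relates $0$ to $|w|$.

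Let $\mathcal T$ be one of the four classes of terms. An equation $t=s$ between $\mathcal T$-terms is a *law of $\mathcal T$* if $\mathcal L(t[\Theta])=\mathcal L(s[\Theta])$ for every substitution $\Theta$ of closed $\mathcal T$-terms for the variables.

A *valuation* $\nu$ maps variables to subsets of $\Sigma^*$. It extends to $\mathrm{RE}^\cap$ in the usual way.

**Proposition 2.1.**

1. For RE and $\mathrm{RE}^\cap$, $t\le s$ is a law iff $\nu(t)\subseteq\nu(s)$ for all valuations $\nu$.
2. For REwLA and $\mathrm{REwLA}^\cap$, $t=s$ is a law iff $t\Sigma^{\mathtt a}=s\Sigma^{\mathtt a}$ holds in all mixed structures.

*Proof.* (1) If $w\in\nu(t)\setminus\nu(s)$, only finitely many strings of $\nu$ are needed to obtain $w\in\nu(t)$. Keep only these. By monotonicity, $w$ stays outside the right-hand side, and finite languages are denoted by closed terms. The converse is immediate.

(2) We follow [14, Prop. 2.2]. Every substitution gives a mixed structure on $w$. Every mixed structure arises in this way, since $(\Sigma^{n-i}\Sigma^{\mathtt a})^{\mathtt d}\Sigma^{j-i}$ denotes $\{(i,j)\}$ when $|w|=n$. Finally, $\Sigma^{\mathtt a}$ denotes $\{(n,n)\}$, and whether a term relates $i$ to $n$ depends only on the positions from $i$ onward. ∎

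### 2.2 Strings and Automata

A string $w$ has *period* $p\ge1$ if $w_i=w_{i+p}$ whenever both are defined. We use four classical facts.

- **(F1)** If $w$ has period $p$ and some factor of length at least $p+q$ has period $q$, then $w$ has period $\gcd(p,q)$ [5].
- **(F2)** A regular language is either contained in some $v_1^*\cdots v_r^*$, or contains some $g\{f_0,f_1\}^*g'$ with $f_0f_1\ne f_1f_0$ [7].
- **(F3)** The Parikh vectors of the paths between two states of a finite automaton are effectively Presburger definable [16].
- **(F4)** A Presburger definable subset of $\mathbb N^n$ is effectively a finite union of *linear sets* $b+\mathbb Np_1+\dots+\mathbb Np_d$ with $b,p_i\in\mathbb N^n$ [8].

## 3 Deciding the Laws of RE

**Theorem 3.1 (Main theorem).** Given a finite alphabet $\Sigma$ and RE terms $t$ and $s$, it is decidable whether $t=s$ is a law of RE.

It suffices to treat inequalities. We first restate the problem with automata over $\Sigma\cup\mathbb X$, which are nondeterministic and have no $\varepsilon$-transitions.

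A *step* is a transition together with a non-empty string over $\Sigma$, called its *value*. If the transition reads a character, the value must be that character. A *labelled path* is a sequence of steps whose transitions form a path. Its *text* is the concatenation of the values. It *induces* the valuation that sends $x$ to the set of values of its steps reading $x$. It is a *$\nu$-run* on its text if the induced valuation is contained in $\nu$.

A *counterexample* for a pair of automata $(\mathcal A,\mathcal B)$ is an accepting labelled path of $\mathcal A$, with text $w$ and induced valuation $\nu$, such that $\mathcal B$ has no accepting $\nu$-run on $w$.

**Proposition 3.2.** For a set $Z$ of variables of $t$ and $s$, let $\mathcal A_Z$ and $\mathcal B_Z$ be automata for $t$ and $s$ with each $x\in Z$ replaced by $1+x$. Then $t\le s$ is a law iff no pair $(\mathcal A_Z,\mathcal B_Z)$ has a counterexample.

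*Proof.* A valuation $\nu$ is determined by $Z=\{x\mid\varepsilon\in\nu(x)\}$ and its $\varepsilon$-free part $\nu'$. We have $w\in\nu(t)$ iff $\mathcal A_Z$ has an accepting $\nu'$-run on $w$, and likewise for $s$. By monotonicity, $\nu'$ can be shrunk to the valuation induced by the run of $\mathcal A_Z$. Now apply Prop. 2.1. ∎

With the usual coding of sequences, "$(\mathcal A,\mathcal B)$ has a counterexample" is an arithmetical sentence. Let PA denote Peano arithmetic.

**Theorem 3.3 (Transfer; §4 and §5).** If $(\mathcal A,\mathcal B)$ has a counterexample in some model of PA, then it has one in $\mathbb N$.

*Proof of Thm. 3.1 assuming Thm. 3.3.* For each pair of Prop. 3.2, search in parallel for a counterexample and for a PA-proof that none exists. If there is no counterexample, then no model of PA has one, so a proof exists by Gödel's completeness theorem. Hence one search terminates. Its answer is correct because PA is true in $\mathbb N$. ∎

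**Corollary 3.4.** Given RE terms $t_i,s_i$ ($1\le i\le n$), it is decidable whether some valuation satisfies $\nu(t_i)\not\subseteq\nu(s_i)$ for all $i$. The same holds with $\neq$ in place of $\not\subseteq$.

*Proof.* Add a character $\sharp$. Such a valuation exists iff the following is not a law over $\Sigma\cup\{\sharp\}$:

$$t_1\sharp\cdots\sharp t_n\ \le\ (\Sigma^*\sharp)^n(\Sigma+\sharp)^*+\sum_i(\Sigma^*\sharp)^{i-1}s_i(\sharp\Sigma^*)^{n-i}.$$

The first summand ensures that the values used on the left contain no $\sharp$. A disequation is a disjunction of two non-inclusions. ∎

**Conventions for §4 and §5.** We fix standard automata $\mathcal A,\mathcal B$ and a model $\mathfrak M$ of PA. Numbers, strings and paths are those of $\mathfrak M$. A number is *standard* if it belongs to $\mathbb N$, and "finitely many" always refers to a standard number. A string is

- *short* if its length is standard, and *long* otherwise;
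- *periodic* if it has a standard period;
- *flat* if it is a concatenation of finitely many periodic strings.

Short strings are periodic, and flat strings are closed under concatenation and factors.

Inside $\mathfrak M$ we use induction, elementary operations on sequences, (F1), and the correctness of the algorithms for (F3), (F4) and inclusion of regular languages. These are provable in PA. One may instead add them as finitely many axioms, because the proof of Thm. 3.1 works for any true, recursively enumerable extension of PA. In particular, a standard Presburger sentence has the same truth value in $\mathfrak M$ and in $\mathbb N$.

Thm. 3.3 is proved in two steps:

1. We make the text of the counterexample flat (§4).
2. We make the number of steps, and then their lengths, standard (§5).

## 4 Reduction to Flat Witnesses

**Definition 4.1.** Consider an accepting labelled path of $\mathcal A$ that is divided into finitely many parts, each of which is

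- a *single step*, whose value is flat, or
- a *block*, that is, a subpath with a nonstandard number of steps and a periodic text.

Let $\nu_0$ and $\nu_1$ be the valuations induced by the single steps and by the blocks. The path is a *flat witness* if $\mathcal B$ has no accepting $(\nu_0\cup\nu_1)$-run on its text in which every variable step not allowed by $\nu_0$ lies inside a long periodic factor of the text.

**Lemma 4.2.** If $\mathfrak M$ has a counterexample, then it has a flat witness.

*Proof.* Let the counterexample have transitions $\tau_1,\dots,\tau_n$, values $u_1,\dots,u_n$, text $w$ and induced valuation $\nu$. Put $e_i=|u_1\cdots u_i|$. Let $R(e)$ be the set of states that $\mathcal B$ reaches from an initial state by a $\nu$-run on the prefix of $w$ of length $e$. Thus $R(|w|)$ contains no final state.

**Segments.** We cut the path from left to right. Suppose that the next step has index $i$.

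- If $\tau_i$ reads a character, we cut off the longest subpath of character steps starting there. This is a *character segment*.
- If $\tau_i$ reads a variable $x$, we take the largest $j$ with $\tau_j=\tau_i$ and $R(e_{j-1})=R(e_{i-1})$, and cut off the steps $i,\dots,j$. This is a *variable segment*.

Each pair $(\tau_i,R(e_{i-1}))$ starts at most one variable segment, so there are finitely many segments. A variable segment has the same source and target as $\tau_i$. Since $u_j\in\nu(x)$, it also satisfies

$$q\in R(e_{i-1})\ \text{ and }\ q\xrightarrow{x}q' \text{ in }\mathcal B\quad\Longrightarrow\quad q'\in R(e_j).\tag{1}$$

Call a segment *tame* if its text is flat, and *wild* otherwise. We divide each tame segment as follows. Write its text as a concatenation of finitely many periodic pieces. The steps that straddle a boundary between pieces become single steps. The other steps form one subpath inside each piece. Such a subpath becomes a block if its number of steps is nonstandard, and is broken into single steps otherwise.

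Let $U$ be the finite set of pairs $(x,u)$ such that one of these single steps reads $x$ and has value $u$. Each such $u$ inherits a decomposition into periodic pieces. Choose a standard $K\ge1$ such that all pieces of tame segments have a period at most $K$. Choose a standard $L$ such that, in each of these values $u$, the short pieces have total length at most $L$.

Let $\mathcal B'$ extend $\mathcal B$ as follows. For each transition $q\xrightarrow{x}q'$ and each $(x,u)\in U$ with $u$ short, add a path from $q$ to $q'$ through new states that spells $u$. Write $m\approx m'$ if $m$ and $m'$, read character by character, induce the same relation on the states of $\mathcal A$ and the same relation on the states of $\mathcal B'$. Both automata are standard, so $\approx$ has finitely many classes, each given by a standard automaton.

**Markers.** A *kink* is a string of length $2K+1$ that has no period at most $K$. In a string without kinks, any two consecutive factors of length $2K+1$ have the same least period, by (F1). So such a string is short or has a period at most $K$.

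Consider the text of a wild segment. It contains a kink. The part before its first kink and the part after its last kink are periodic. Hence the text can be written as

$$\alpha\,h\,m\,h'\,\gamma,$$

where $\alpha$ and $\gamma$ contain no kink, $h$ begins with a kink, $h'$ ends with a kink, $|h|=|h'|=2K+1+L$, and $m$ is not flat.

The $\approx$-class of $m$ is not contained in any standard $v_1^*\cdots v_r^*$, since this inclusion would hold in $\mathfrak M$ and make $m$ flat. By (F2), the class contains some $g\{f_0,f_1\}^*g'$, where these four strings are short and $f_0f_1\ne f_1f_0$. Replacing $f_0,f_1$ by powers of $f_0f_1$ and $f_1f_0$, we may assume $f_0\ne f_1$ and $|f_0|=|f_1|=P$. Here $P$ is a standard multiple of $K!$, common to all wild segments.

In each wild segment, replace $m$ by

$$m'=g\,f_1\,f_0^{\,k}\,f_1\,g',$$

where the standard number $k\ge1$ depends on the segment. Let $w'$ be the resulting text. It is a concatenation of finitely many strings, each of which is short or has a period at most $K$. So it has finitely many *defects*, that is, indices $i$ with $w'_i\ne w'_{i+P}$.

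In $f_1f_0^kf_1$, the first $f_1$ contains a defect, the last $f_0$ contains a defect, and the other copies of $f_0$ contain none. This singles out a pair of consecutive defects. Increasing $k$ by one increases their distance by $P$ and changes no other distance between consecutive defects. We can therefore choose the exponents so that each singled-out distance occurs only once in $w'$. Any occurrence of the new text of a wild segment contains two consecutive defects at its distance. Hence:

$$\text{the new text of a wild segment occurs in } w' \text{ only at its own place.}\tag{2}$$

**The new path.** Replace each wild variable segment by one single step, with transition $\tau_i$ and with the new text as its value. Replace each wild character segment by a path of character steps on the new text between the same states. Such a path exists because $m\approx m'$, and we divide it like a tame segment. We obtain an accepting labelled path with text $w'$, divided into single steps and blocks. The valuation $\nu_0$ consists of $U$ and the new values, and $\nu_1\subseteq\nu$.

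**Verification.** Suppose that $\mathcal B$ has a run on $w'$ of the kind excluded by Def. 4.1.

A long periodic factor of $w'$ has a long overlap with a string of period at most $K$. By (F1), it has such a period itself, so it contains no kink. Being longer than $hm'h'$, it can meet $hm'h'$ only in the first or the last $2K$ characters.

Consequently, the variable steps not allowed by $\nu_0$ avoid every $m'$. So do the steps with a long value from $U$, because each character of such a value is within distance $L$ of one of its long pieces. By (2), a step with a new value covers exactly its own segment.

The remaining steps read characters or short values from $U$. Spelling out the latter gives a run of $\mathcal B'$ in which each $m'$ is either read by character transitions or skipped together with its whole segment. Now put each $m$ back, using $m\approx m'$ in the first case, and contract the spelled-out paths again.

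The result is an accepting run of $\mathcal B$ on $w$. Each of its steps is either allowed by $\nu$, or crosses a whole variable segment while reading the variable of that segment. By (1) and induction, its state at each position $e$ lies in $R(e)$. So $R(|w|)$ contains a final state, a contradiction. ∎

## 5 From Flat Witnesses to Standard Counterexamples

Fix a flat witness. We first reduce the behaviour of $\mathcal B$ to finitely many questions about lengths.

### 5.1 Variants and Queries

Cut the value of each single step into finitely many characters and long periodic strings. Name the occurrences of these long strings $y_1,\dots,y_r$, and let $z_1,\dots,z_r$ be their lengths. We call the $y_j$ and the blocks *items*, and write $|I|$ for the length of the text of an item $I$. The text of the witness is a concatenation of finitely many characters and items. From now on, $P$ denotes a standard period common to all items.

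A *phase* is a string $\phi\in\Sigma^P$, and $\phi+n$ denotes its left rotation by $n$. The phase of an item consists of its first $P$ characters, so the item is a prefix of $\phi^\omega$.

Let $\mathcal C$ extend $\mathcal B$ as follows. For each transition $q\xrightarrow{x}q'$ and each single step reading $x$, add a path from $q$ to $q'$ through new states that spells the value of this step over $\Sigma\cup\{y_1,\dots,y_r\}$. The original variable transitions are kept, and will serve for the values occurring in blocks. Put

$$N=(\text{number of states of }\mathcal C)\cdot|\Sigma|^P,\qquad D=P\cdot N!.$$

A *type* is a triple $(x,\phi,\rho)$, where $x$ is a variable of the automata, $\phi$ is a phase, and $0\le\rho<D$. A variable step of a block has type $(x,\phi,\rho)$ if it reads $x$, its length is $\rho$ modulo $D$, and $\phi$ is the phase of the block rotated by the offset of the step. Its value is then a prefix of $\phi^\omega$.

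For $\mathcal D\in\{\mathcal A,\mathcal C\}$, the standard automaton $\mathcal D^\circ$ has states $(q,\phi)$ and the following transitions:

- $(q,\phi)\xrightarrow{a}(q',\phi+1)$ if $q\xrightarrow{a}q'$ and $\phi$ begins with $a$;
- $(q,\phi)\xrightarrow{y_j}(q',\phi+z_j)$ if $q\xrightarrow{y_j}q'$ and $\phi$ is the phase of $y_j$;
- $(q,\phi)\xrightarrow{(x,\phi,\rho)}(q',\phi+\rho)$ if $q\xrightarrow{x}q'$.

Each block is a path of $\mathcal A^\circ$.

Write the text of the witness as $v_0m_1v_1\cdots m_kv_k$, where the *middle* $m_i$ is the $i$-th item without its first and last $P$ characters. The strings $v_i$ are short. Fix a standard $B\ge3P$ greater than every $|v_i|$.

**Definition 5.1.** A *variant* of the witness is given by the following data.

1. For each $y_j$, a length that is at least $B$ and congruent to $z_j$ modulo $D$.
2. For each block $H$, a path of $\mathcal A^\circ$ with the same endpoints and with finitely many, but at least $3P$, transitions.
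3. For each transition of type $(x,\phi,\rho)$ on these paths, a length that is at least $B$ and congruent to $\rho$ modulo $D$.

The total length of the path replacing $H$, with characters counted as $1$, must be congruent to $|H|$ modulo $D$. The variant is *standard* if all chosen lengths are standard.

Taking the prefixes of the respective $\phi^\omega$ of the chosen lengths turns a variant into an accepting labelled path of $\mathcal A$. Each item keeps its phase and its length modulo $D$, and has length at least $3P$. So the text of a variant has the same strings $v_i$, and its middles begin with the same $P$ characters as before.

An *anchor* is a position in some $v_i$, including its two ends. We identify the anchors of the witness with those of its variants. Every factor of length $P+1$ lies inside an item or inside some $v_i$. Hence whether the factor between two anchors has period $P$ does not depend on the variant.

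A *query* $\kappa=(e,q,e',q')$ consists of states $q,q'$ of $\mathcal C$ and anchors $e<e'$ in different strings $v_i$, such that the factor between $e$ and $e'$ has period $P$. There are finitely many queries. Write $I\in\kappa$ if the middle of the item $I$ lies between $e$ and $e'$. In the witness and in every variant, this factor is the prefix of $\phi_\kappa^\omega$ of length

$$\Lambda_\kappa=d_\kappa+\sum_{I\in\kappa}|I|,$$

where the phase $\phi_\kappa$ and the standard integer $d_\kappa$ are fixed.

A *solution* of $\kappa$, in the witness or in a variant, consists of

- a path of $\mathcal C^\circ$ from $(q,\phi_\kappa)$ to some $(q',\phi')$, and
- for each transition on it that reads a type, a step of that type in some block,

such that the total length is $\Lambda_\kappa$. A step may be chosen several times. A solution describes a run of $\mathcal C$ from $q$ to $q'$ on the factor between $e$ and $e'$.

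**Lemma 5.2.** Suppose that every query solvable in a given standard variant is solvable in the witness. Then this variant is a counterexample in $\mathbb N$.

*Proof.* Otherwise, $\mathcal B$ has an accepting run on the text of the variant under the induced valuation. Spell out the values of single steps. This gives a run of $\mathcal C$ in which every step reads a character, some $y_j$, or the value of a step in a block. All these strings have period $P$.

If the characters at $i$ and $i+P$ differ, they lie in the same string $v_l$, and no step contains both. So the run visits an anchor between them. Cut the run at these anchors. Each part then reads a factor of period $P$.

A part inside one $v_l$ reads only characters, by the choice of $B$, so it is also valid in the witness. Any other part corresponds to a query. It is a solution of this query, because a value of length at least $P$ determines the phase at which it can be read. Replace it by a solution in the witness, where the factor of a query is long and periodic.

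Joining the parts and contracting the spelled-out paths gives a run excluded by Def. 4.1. ∎

Call a transition of $\mathcal C^\circ$ a *jump* if it does not read a character. Call a path *looping* if it visits a state that lies on a cycle of character transitions. We use two observations.

- A shortest such cycle has length at most $N$, which divides $D$. So a looping path can be lengthened by any multiple of $D$ without adding jumps.
- A non-looping path has fewer than $N$ consecutive character transitions.

### 5.2 Removing Steps

The next lemma discards almost all steps of each block. The length freed in this way is used to make the lengths of the remaining variable steps independent.

**Lemma 5.3.** There is a variant whose chosen lengths are all nonstandard, such that every query having a solution with finitely many jumps in it is solvable in the witness.

*Proof.* If there are no blocks, the witness itself is such a variant. Otherwise, for each block $H$, let $a_H$ be its number of character steps, and let $c_H$ be the vector counting its steps of each type. The subgroup

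$$G=\Big\{(k_1,\dots,k_r,e)\in\mathbb Z^{r+1}\ \Big|\ \sum_j k_jz_j+e=0\Big\}$$

of $\mathbb Z^{r+1}$ is finitely generated. Fix a finite set of generators.

**Choosing the paths.** For a query $\kappa$, let $\beta_\kappa$ be the following condition on the counts $(a_H,c_H)_H$. There is a path of $\mathcal C^\circ$ from $(q,\phi_\kappa)$ to some $(q',\phi')$, with type counts $\sum_{H\in\kappa}c_H$, with some number $a$ of characters and some numbers $k_j$ of transitions reading $y_j$, such that

$$\Big(\big(k_j-[y_j\in\kappa]\big)_j,\ \ a-d_\kappa-\sum_{H\in\kappa}a_H\Big)$$

is an integer combination of the generators. Here $[\cdot]$ is $1$ or $0$ according to whether the condition holds. By (F3), $\beta_\kappa$ is a standard Presburger formula.

If the actual counts satisfy $\beta_\kappa$ in $\mathfrak M$, then $\kappa$ is solvable in the witness. Indeed, take the path given by $\beta_\kappa$ and use each variable step of the blocks in $\kappa$ exactly once. The total length is

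$$a+\sum_jk_jz_j+\sum_{H\in\kappa}(|H|-a_H)=\Lambda_\kappa .$$

Thus the actual counts satisfy the conjunction of the following Presburger conditions.

- $\neg\beta_\kappa$ holds for each query $\kappa$ that is unsolvable in the witness.
- Each $(a_H,c_H)$ counts a path of $\mathcal A^\circ$ with the endpoints of $H$ and at least $3P$ transitions.
- The total length modulo $D$ determined by $(a_H,c_H)$ is that of $H$.
- Every count that is standard in the witness has its actual value.

This conjunction therefore has a solution $(a'_H,c'_H)_H$ in $\mathbb N$. By the last condition, it is componentwise at most the actual counts. Choose paths with these counts.

**Choosing the lengths.** To the variable steps of the new path for $H$, assign pairwise distinct old steps of $H$ of the same types. With these old lengths, the new path is shorter than $H$ by a multiple $S_H$ of $D$. The number $S_H$ is nonstandard, since a nonstandard number of steps has been dropped. Let $S=\min_HS_H$.

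The numbers $D\lfloor S^{1/2^i}\rfloor$, for standard $i\ge1$, are nonstandard, and each exceeds all standard multiples of the next. So they are linearly independent over $\mathbb Q$. Among them, we can therefore choose one number $\delta_\sigma$ for each new variable step $\sigma$, so that the $\delta_\sigma$ are linearly independent modulo the span of $1$, the $z_j$, and the finitely many assigned old lengths. Their sum is less than $S$.

Give $\sigma$ its old length plus $\delta_\sigma$, and leave the $y_j$ unchanged. This is a variant in which no item is longer than in the witness.

**Verification.** Take a solution of $\kappa$ with finitely many jumps in this variant.

*Case: the path is looping.* Replace each chosen step by its old step. The total length decreases by a non-negative multiple of $D$. On passing to the witness, $\Lambda_\kappa$ increases by a non-negative multiple of $D$. Lengthening the path accordingly gives a solution in the witness.

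*Case: the path is not looping.* Then it has finitely many transitions. So the equation "total length $=\Lambda_\kappa$" is a linear relation with standard coefficients. Comparing the coefficients of the $\delta_\sigma$ shows that each variable step of the blocks in $\kappa$ is used exactly once, and that no other step is used. Cancelling their lengths leaves

$$a+\sum_jk_jz_j=d_\kappa+\sum_{y_j\in\kappa}z_j+\sum_{H\in\kappa}a'_H .$$

Hence $(a'_H,c'_H)_H$ satisfies $\beta_\kappa$. By the choice of these counts, $\kappa$ is solvable in the witness. ∎

### 5.3 Choosing Standard Lengths

**Lemma 5.4.** There is a standard variant such that every query solvable in it has a solution with finitely many jumps in the variant of Lem. 5.3.

*Proof.* Let $\ell^*$ be the vector of chosen lengths in the variant of Lem. 5.3. If this vector is empty, that variant is already standard. Otherwise, we keep its paths and vary the vector $\ell$ of lengths. Call a query *blocked* if it has no solution with finitely many jumps at $\ell^*$.

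Consider the following condition on $\ell$: its entries are at least $B$ and congruent to those of $\ell^*$ modulo $D$, and no blocked query has a solution with at most $2ND$ jumps. By (F3), this is a standard Presburger condition, and $\ell^*$ satisfies it.

By (F4), there is a standard linear set $b+\mathbb Np_1+\dots+\mathbb Np_d$ on which the condition holds, such that $\ell^*=b+\sum_i\lambda_i^*p_i$ with $\lambda^*_i\in\mathfrak M$. All entries of $\ell^*$ are nonstandard, so every coordinate is positive in some $p_i$.

Let $T$ be a large standard number, and consider $\ell=b+\sum_i\lambda_ip_i$ for $\lambda\in\{T,\dots,2T\}^d$. Suppose that a blocked query has a solution at $\ell$.

*Case: the path is looping.* Split it at a state that lies on a character cycle. If one half has more than $ND$ jumps, two of them start in the same state at offsets congruent modulo $D$. Delete the part between these two starting points, and make up for its length on the cycle. Repeating this yields a solution with at most $2ND$ jumps, which the condition excludes.

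*Case: the path is not looping.* Every jump has length at least $T$, while $\Lambda_\kappa=O(T)$. So the number of jumps, and hence the number of transitions, is bounded independently of $T$. Thus the solution belongs to a fixed finite set of candidates. For each candidate, "total length $=\Lambda_\kappa$" is an affine equation in $\lambda$. It fails at $\lambda^*$, because the query is blocked. So it holds for at most $(T+1)^{d-1}$ of the $(T+1)^d$ choices of $\lambda$.

For large $T$, some $\lambda$ avoids all these equations. At the corresponding $\ell$, no blocked query is solvable. ∎

*Proof of Thm. 3.3.* Lem. 4.2 gives a flat witness. By Lems. 5.3 and 5.4, it has a standard variant satisfying the hypothesis of Lem. 5.2. ∎

## 6 Completeness for the Laws of REwLA

We use Nakamura's logic $\mathrm{PDL}_{\mathrm{REwLA+}}$ [14], with atomic terms from $\Sigma\cup\mathbb X$. Its formulas are $\varphi::=p\mid\mathtt F\mid\varphi\to\varphi\mid[t]\varphi$. Its terms are those of REwLA, with $t^+$ as a primitive, together with tests $\varphi?$ and the restrictions $t^{\cap_1}$ and $t^{\cap_{\bar1}}$ of $t$ to the identity and to its complement.

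In a mixed structure, the formula variables $p$ denote arbitrary sets of positions. By Prop. 2.1, $t=s$ is a law of REwLA iff $[t\Sigma^{\mathtt a}]p\leftrightarrow[s\Sigma^{\mathtt a}]p$ is valid on mixed structures.

Let $\mathcal H$ be the finite system of [14, Fig. 2]. It consists of PDL, axioms for the additional operators, and a restricted Löb axiom. Let $\mathcal H_\Sigma$ extend it by the following schemes, where $a$ and $b$ range over characters only:

$$\neg\langle a^{\cap_1}\rangle\mathtt T,\qquad\langle a\rangle\varphi\to[a]\varphi,\qquad\langle a\rangle\varphi\to[b]\psi\quad(a\ne b),\tag{Char}$$

$$[\Sigma^+]\varphi\to[t^{\cap_{\bar1}}]\varphi.\tag{Top}$$

Derivations in $\mathcal H_\Sigma$ are closed under substitution for variables and for formula variables. We need three results of [14].

- **(N1)** $\mathcal H$ is sound whenever the atomic relations are contained in a finite linear order [14, Thm. 3.3].
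- **(N2)** Every formula is $\mathcal H$-equivalent to one built with the PDL constructs from formula variables, formulas $\langle c^{\cap_1}\rangle\mathtt T$ and terms $c^{\cap_{\bar1}}$, where $c$ is atomic [14, Prop. 5.2].
- **(N3)** $\mathcal H$ with (Char) derives every formula that contains no variable from $\mathbb X$ and is valid on strings [14, Thm. 7.2].

**Theorem 6.1.** A formula is valid on mixed structures iff it is derivable in $\mathcal H_\Sigma$. Consequently, the laws of REwLA are decidable.

*Proof.* **Soundness.** Use (N1). The schemes (Char) hold on strings, and (Top) holds because $\Sigma^+$ denotes the strict order.

**Completeness.** We use a syntactic form of filtration [6]. Let $\varphi$ be valid and in the form (N2). Write $\bar x$ for $x^{\cap_{\bar1}}$. Let $\Gamma$ be the Fischer–Ladner closure of $\varphi$, with the generators in (N2) treated as atomic. In particular, $[t^+]\chi\in\Gamma$ implies $[t]\chi,[t][t^+]\chi\in\Gamma$. Put $\Gamma_x=\{\psi\mid[\bar x]\psi\in\Gamma\}$ and

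$$\hat x=\sum_{S\subseteq\Gamma_x}\Big(\bigwedge_{\psi\in\Gamma_x\setminus S}\neg[\bar x]\psi\Big)?\ \ \Sigma^+\ \Big(\bigwedge S\Big)?\,.$$

Let $\hat E$ be the expression $E$ with every $\bar x$ replaced by $\hat x$. We show the following by simultaneous induction on the subformulas $\chi$ and subterms $t$ of $\varphi$:

1. $\vdash\chi\leftrightarrow\hat\chi$;
2. $\vdash[\hat t]\theta\to[t]\theta$ for every $\theta$;
3. $\vdash[t]\theta\to[\hat t]\theta$ whenever $[t]\theta\in\Gamma$.

*Case $t=\bar x$.* For (2), distinguish cases propositionally according to the set $S$ of those $\psi\in\Gamma_x$ for which $[\bar x]\psi$ holds. In the case $S$, the formula $[\hat x]\theta$ yields $[\Sigma^+](\bigwedge S\to\theta)$. By (Top) we get $[\bar x](\bigwedge S\to\theta)$, and with $[\bar x]\bigwedge S$ we get $[\bar x]\theta$. For (3), assume $[\bar x]\theta$. The summands with $\theta\notin S$ fail their first test, and the others end with a test that implies $\theta$.

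*Case $t=t_1t_2$.* We have $[\hat t_1][\hat t_2]\theta\to[\hat t_1][t_2]\theta\to[t_1][t_2]\theta$. Both implications can be reversed if $[t]\theta\in\Gamma$.

*Case $t=s^+$.* PDL derives $\eta\to[u^+]\theta$ from $\eta\to[u]\eta$ and $\eta\to[u]\theta$. For (2), take $\eta=[\hat s^+]\theta$ and $u=s$. For (3), take $\eta=[s^+]\theta$ and $u=\hat s$.

The other term cases are immediate from the induction hypothesis. For a box, (1) follows from (2) and (3).

It remains to derive $\hat\varphi$. Obtain $\hat x_0$ from $\hat x$ by replacing each tested formula by a fresh formula variable. Obtain $\varphi_0$ from $\varphi$ by replacing $\bar x$ by $\hat x_0$, and $\langle x^{\cap_1}\rangle\mathtt T$ by a fresh $p_x$, for all $x\in\mathbb X$.

On any string, interpreting $x$ as $p_x?+\hat x_0$ gives a mixed structure in which $\varphi$ and $\varphi_0$ agree. So $\varphi_0$ is valid on strings, and it is derivable by (N3). Since $\hat\varphi$ is a substitution instance of $\varphi_0$, it is derivable too.

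**Decidability.** Enumerate derivations and finite countermodels in parallel. ∎

## 7 Undecidability with Intersection

The proof of Lem. 4.2 merges many occurrences of a variable into one. Intersection can prevent this, and it then allows us to express multiplication.

We reduce from the solvability, in positive integers, of finite systems of equations of the forms

$$x=1,\qquad x+y=z,\qquad y=(x+1)(x+2).$$

These define squaring and hence multiplication, so the problem is $\Sigma^0_1$-complete [12]. Obtaining squares from least common multiples is a classical device (cf. [17]). We use it in the following form.

> **(∗)** For $n\ge1$, a positive common multiple of $n+1$ and $n+2$ equals $(n+1)(n+2)$ iff it is not of the form $i(n+1)+j(n+2)$ with $i,j\ge1$.

Indeed, in such a representation $n+2$ divides $i$ and $n+1$ divides $j$, so the sum is at least $2(n+1)(n+2)$. Conversely, every larger common multiple is a sum of two positive common multiples.

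In both theorems below, membership in $\Pi^0_1$ follows by enumerating substitutions and strings.

**Theorem 7.1.** If $|\Sigma|\ge2$, the set of laws of $\mathrm{RE}^\cap$ is $\Pi^0_1$-complete.

*Proof.* Let $a\neq b$ be characters, and write $t^\circ$ for $t\cap a^+$. We translate a system into non-inclusions, to be satisfied by a common valuation $\nu$.

For each unknown $x$ we require $x^\circ\not\subseteq0$, and we let $n_x$ be the least $n\ge1$ with $a^n\in\nu(x)$. We show that the numbers $n_x$ solve the system. Conversely, a solution will satisfy the non-inclusions with $\nu(x)=\{a^{n_x}\}$.

*Case $x=1$.* Require $x^\circ\not\subseteq aa^+$.

*Case $x+y=z$.* Require $z^\circ\not\subseteq xya^+$ and $x^\circ y^\circ\not\subseteq za^+$. These give $n_z\le n_x+n_y$ and $n_x+n_y\le n_z$.

*Case $y=(x+1)(x+2)$.* Take fresh variables $d,f,g$, and put $F=f\cap a^*ba^+$ and $G=g\cap a^*ba^+$. First require $t\not\subseteq s$, where

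$$t=(aFb)^*aF\ \cap\ ab(aGb)^*a^+\ \cap\ (d^\circ ba^+b)^*(d\cap x)^\circ ba^+,$$

$$s=aba^+baaa\Sigma^*+(a^+ba^+b)^*a^*faa\Sigma^*+\Sigma^*gaa\Sigma^*.$$

A string in $\nu(t)$ has the form $a^{p_1}ba^{q_1}b\cdots ba^{p_k}ba^{q_k}$ with $p_1=1$ and $p_k\ge n_x$. Moreover,

$$a^{p_i}\in\nu(d),\qquad a^{p_i-1}ba^{q_i}\in\nu(f),\qquad a^{q_i-1}ba^{p_{i+1}}\in\nu(g).$$

Suppose that it is not in $\nu(s)$. The three summands of $s$ then give, whenever the indices exist,

$$p_2\le p_1+1,\qquad p_{i+1}\le p_i+1\Rightarrow q_{i+1}\ge q_i-1,\qquad q_{i+1}\ge q_i-1\Rightarrow p_{i+2}\le p_{i+1}+1.$$

For the first implication, $a^{p_{i+1}-1}ba^{q_{i+1}}aa$ would otherwise occur in $a^{p_i}ba^{q_i}$. For the second, $a^{q_i-1}ba^{p_{i+1}}aa$ would otherwise occur in $a^{q_{i+1}}ba^{p_{i+2}}$. By induction, $p_{i+1}\le p_i+1$ for all $i$. Hence $\nu(d)\supseteq\{a,\dots,a^{n_x}\}$.

Next require

$$y^\circ\not\subseteq ya^++(xa)^*d+(xaa)^*d(1+a)+(xa)^+(xaa)^+.$$

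By the first summand, the string witnessing this is $a^{n_y}$. By the next two, $n_y$ is divisible by $n_x+1$ and by $n_x+2$. By the last one and (∗), $n_y=(n_x+1)(n_x+2)$.

For the converse, let $n=n_x$, and take $k=n$, $p_i=i$ and $q_i=n+1-i$. Give $d,f,g$ exactly the values displayed above. The odd-numbered $b$'s are surrounded by $n+1$ characters $a$ in total, and the even-numbered ones by $n+2$. The strings of $faa$ need $n+2$ such characters, and those of $gaa$ need $n+3$. Also, $p_2=2$ if $k\ge2$. So the string is not in $\nu(s)$. The second requirement holds by (∗).

Finally, let $t_i\not\subseteq s_i$ ($1\le i\le m$) be all the requirements. Every $t_i$ denotes a subset of $R=a^+(ba^+)^*$, so $bb$ can serve as a separator. Therefore

$$t_1\,bb\,t_2\cdots bb\,t_m\ \le\ \sum_i(R\,bb)^{i-1}s_i\,(bb\,R)^{m-i}$$

is a law iff the system has no solution. ∎

**Theorem 7.2.** For every non-empty $\Sigma$, the set of laws of $\mathrm{REwLA}^\cap$ is $\Pi^0_1$-complete.

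*Proof.* For each unknown $x$, take the formula

$$\langle x\cap\Sigma^+\rangle\mathtt T\ \wedge\ [\Sigma^*]\Big([x\cap x\Sigma^+]\mathtt F\ \wedge\ \big(\langle x\Sigma+\Sigma x\rangle\mathtt T\to\langle x\Sigma\cap\Sigma x\rangle\mathtt T\big)\Big).$$

At position $0$ of a mixed structure on $w$, it says that $x$ is a partial function that moves $0$ forward and commutes with the successor. Equivalently, $x$ denotes $\Sigma^{n_x}$ for some $1\le n_x\le|w|$.

Using (∗), the three kinds of equations are then expressed by $\langle x\cap\Sigma\rangle\mathtt T$, by $\langle xy\cap z\rangle\mathtt T$, and by

$$\langle y\cap(x\Sigma)^*\cap(x\Sigma\Sigma)^*\rangle\mathtt T\ \wedge\ [y\cap(x\Sigma)^+(x\Sigma\Sigma)^+]\mathtt F.$$

Let $\varphi$ be the conjunction of all these formulas. The test $\varphi?$ is denoted by a term $t$ of $\mathrm{REwLA}^\cap$, since

$$\mathtt F?=0,\qquad(\psi\to\chi)?=(\psi?)^{\mathtt a}+\chi?,\qquad([u]\psi)?=(u\,(\psi?)^{\mathtt a})^{\mathtt a}.$$

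Every mixed structure arises from a substitution, as in Prop. 2.1. So $t\Sigma^*=0$ is a law iff the system has no solution. ∎

## 8 On the Complexity

Without characters, the laws of RE over an alphabet of size at least two are PSpace-complete [18]. Allowing characters raises the lower bound.

**Theorem 8.1.** If $|\Sigma|\ge2$, deciding the laws of RE is coNExpTime-hard, even with one variable.

*Proof.* For a suitable fixed tile set, it is NExpTime-hard to decide whether the $2^n\times2^n$ torus has a tiling whose first $n$ tiles are given [2, §6.1]. Put $M=4^n$.

We first use an alphabet $\Delta$ consisting of two bits and two separators $\sharp$ and $\flat$. A *record* is a bit string that gives two $n$-bit coordinates and a tile. A string is *well formed* if it consists of $M$ entries

$$\sharp\,r\,\sharp\,\flat\,r_1\,\flat\cdots\flat\,r_k\,\flat$$

such that:

- the records $r$ run through the cells in order and start with the given tiles;
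- in each entry, $r_1,\dots,r_k$ lists, in a fixed order, all records for the right and upper neighbours that conflict with $r$.

Entries have length $O(n)$, and the conditions involve only copying and incrementing bit strings. So, as in [18], the ill-formed strings are described by a closed term $E$ of polynomial size.

Put $u=\sharp x\sharp(\Delta\setminus\{\sharp\})^*$, and let $p$ range over the first $2n+1$ primes. Consider

$$u^*\ \le\ E+\Delta^*\flat x\flat\Delta^*+\sum_p\ \sum_{j<p,\ j\not\equiv M\ (\mathrm{mod}\ p)}u^j(u^p)^*.$$

Suppose that a string in $\nu(u^k)$ violates this inequality. It is well formed, so $k\le M$. Also $k\equiv M$ modulo every $p$, so $k=M$. Hence the occurrences of $x$ match exactly the records $r$. By the second summand, none of them is listed as a conflict, so they form a tiling. Conversely, a tiling gives a violation, with $\nu(x)$ the set of its records.

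For an arbitrary $\Sigma$ containing $a\ne b$, encode the $i$-th character of $\Delta$ by $ba^ib$, and add to $E$ all strings that are not encodings. ∎

## 9 Conclusion and Future Work

Over a finite alphabet, the soundness of a rewrite rule with variables and characters is decidable for classical regular expressions (Thm. 3.1). With lookahead, the sound rules have a finite Hilbert-style axiomatization (Thm. 6.1). Intersection makes both problems undecidable (Thms. 7.1 and 7.2).

Our proof of Thm. 3.1 gives no explicit upper bound, so the exact complexity remains open. We also do not know whether the laws of RE have a finite quasi-equational axiomatization. Kleene algebra with $x\le\Sigma^*$ is not sufficient: it is sound for mixed structures, whereas the law $xa\le ax+\Sigma^*b\Sigma^*$ is not. Other open cases are $\mathrm{RE}^\cap$ over one character, and an extension of Thm. 6.1 to lookbehind.
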